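\documentclass[11pt]{article}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\sheafhom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sPerf}{sPerf}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
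\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}

\title{\textsc{a koszul presentation for grothendieck-witt spectra of projective bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the projective bundle formula for Grothendieck-Witt spectra, including its splitting statements, over a $\Z[1/2]$-scheme with the resolution property.
Depending on the twist, the category of perfect complexes on $\P(\mc{E})$ with its duality is either a category of graded $\Sym\mc{E}$-modules, or the quotient of such a category by the multiples of the Koszul complex.
The formula follows from this presentation by a row operation and the algebraic Bott sequence.
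No Hermitian pushforward and no form on a truncated Koszul complex is needed.
\end{abstract}

\section{Introduction}

The Grothendieck group of a \emph{projective bundle} $\P(\mc{E}) \to X$ is generated over $\K_0(X)$ by the twists $\OO(-i)$, and the Koszul complex imposes the relation
\[
    \sum_i (-1)^i\,[\Lambda^i\mc{E}]\,[\OO(-i)] = 0.
\]
The first coefficient is $1$, so the relation simply eliminates a generator.
This paper carries out the same computation for the \emph{Grothendieck-Witt spectrum}, the analogue of K-theory for bundles with a symmetric form.
The coefficient $1$ then becomes the forgetful map from Grothendieck-Witt theory to K-theory.
This map is not invertible, but its cofiber is known, and it accounts for the shifted term in the formula.

The subject begins with Arason's computation of the Witt ring of projective space \cite{arason}.
Walter \cite{walter} treated the Grothendieck-Witt groups of projective bundles.
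For spectra, the projective line is due to Schlichting \cite[theorem 9.10]{schlichting}, trivial bundles are treated in \cite[appendix A]{ksw}, and the general formula with its splitting criterion is the main result of Rohrbach \cite{rohrbach}.
Huang and Xie \cite[theorem 9.2]{huangxie} gave a proof over regular schemes, based on pushforwards built from residue complexes.
Calm\`es, Harpaz and Nardin \cite[section 6.1]{chn} and Hoyois and Land \cite[section 4]{hoyoisland} proved versions for Poincar\'e $\infty$-categories.
These also apply when $2$ is not invertible, a case not considered here.

Throughout, as in \cite[section 2.4]{rohrbach}, $X$ is a quasi-compact quasi-separated $\Z[1/2]$-scheme with the resolution property.
Fix a vector bundle $\mc{E}$ of rank $r+1$ and a line bundle $\mc{L}$ on $X$, and integers $m,n$.
Write
\[
    \pi: \P = \P(\mc{E}) \to X, \qquad s = \lceil r/2 \rceil, \qquad \mc{L}' = \det\mc{E}^{\vee} \otimes \mc{L}.
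\]
For odd $r$, the wedge product is a non-degenerate symmetric form on the complex $\Lambda^s\mc{E}[s]$ with values in $\det\mc{E}[r+1]$.
Let $\nu \in \GW^{[r+1]}_0(X,\det\mc{E})$ be its class and $\nu' \in \W^{[r+1]}(X,\det\mc{E})$ its Witt class.
Up to a sign convention, $\nu'$ is the element of that name in \cite{rohrbach}.

\begin{maintheorem} \label{main:equal}
Suppose that $m \equiv r \pmod 2$. Then
\[
    \GW^{[n]}(\P,\pi^*\mc{L}(m)) \simeq
    \begin{cases}
        \GW^{[n]}(X,\mc{L}) \oplus \K(X)^{\oplus s} & \text{for even } r,\\
        \K(X)^{\oplus s} & \text{for odd } r.
    \end{cases}
\]
\end{maintheorem}

\begin{maintheorem} \label{main:different}
Suppose that $m \not\equiv r \pmod 2$.
\begin{enumerate}
    \item For even $r$, one has a split homotopy fibration
    \[
        \K(X)^{\oplus s} \to \GW^{[n]}(\P,\pi^*\mc{L}(m)) \to \GW^{[n-r]}(X,\mc{L}').
    \]
    \item For odd $r$, one has a homotopy fibration
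    \[
        \GW^{[n]}(X,\mc{L}) \oplus \K(X)^{\oplus (s-1)} \to \GW^{[n]}(\P,\pi^*\mc{L}(m)) \to \GW^{[n-r]}(X,\mc{L}').
    \]
    It splits for all $n$ and $\mc{L}$ if and only if $\nu' = 0$.
    This is the case when $\mc{E}$ has a quotient bundle of odd rank, in particular when $\mc{E}$ is trivial.
\end{enumerate}
\end{maintheorem}

These statements contain the two main theorems of \cite{rohrbach}, with one necessary correction: the exponent in theorem \ref{main:different}(i) is printed there as $s-1$, see remark \ref{remark:exponent}.
The contribution of this paper is the proof.

The difficulty lies in theorem \ref{main:different}, where the duality preserves no set of $r+1$ consecutive twists.
The proofs in \cite{rohrbach,chn,hoyoisland} use one twist \emph{fewer}, and must then identify the duality on the quotient by these $r$ twists.
This takes a form on a truncated Koszul complex in \cite{rohrbach}, and a Hermitian refinement of the pushforward in \cite{chn,hoyoisland}.
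The splitting criterion takes a further construction in \cite{rohrbach}, in which half of the Koszul complex is modified by two Lagrangians.

The present proof uses one twist \emph{more}, and works with graded modules so that the $r+2$ twists stay independent.
The relation between them is the whole Koszul complex, which is isomorphic to its dual by the wedge product.
The duality on the quotient needs no identification, because the quotient functor is sheafification.
No section has to be constructed either, because the spectrum appears as the cofiber of the explicit map (\ref{eq:column}) between spectra of $X$, from which both fibrations and both splittings can be read off.
The results quoted are the classical description of perfect complexes on $\P$, which involves no forms, and Schlichting's general theorems on dg categories.
They are stated as theorems \ref{theorem:classical} and \ref{theorem:schlichting}.

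Section \ref{sec:duality} introduces the category of graded modules, and section \ref{sec:koszul} compares it with $\P$.
Its Grothendieck-Witt spectrum is computed in section \ref{sec:additivity}, and the main theorems are deduced in section \ref{sec:proofs}.

\subsection*{Acknowledgements}

Several ideas are borrowed.
Describing sheaves on projective space by free graded modules with generators in a bounded range is due to Beilinson \cite{beilinson}; such ranges are the \emph{windows} of \cite{segal,halpernleistner}.
The form on the Koszul complex is standard, see \cite{balmergille}.
Proposition \ref{prop:additivity} is the usual additivity argument of \cite{walter,rohrbach}, so the proof of theorem \ref{main:equal} is essentially the known one.
The role of $\nu'$ as an obstruction, and its vanishing when there is a quotient of odd rank, go back to Walter.
His unpublished preprint is cited here at second hand, so a further overlap with its methods at the level of $\GW_0$ cannot be excluded.

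\section{The projective bundle formula by generators and relations}

\subsection{Duality on a dg category of graded modules}
    \label{sec:duality}

This section sets up the category of generators.
Terminology and signs follow \cite{schlichting}.
The triangulated category of a dg category with weak equivalences $\mc{A}$ is denoted $\T\mc{A}$, and \emph{generated} always means generated under shifts, cones and isomorphisms.

For $Y = X$ or $\P$, let $\sPerf(Y)$ be the dg category of bounded complexes of vector bundles, with the quasi-isomorphisms as weak equivalences.
For a line bundle $\mc{N}$, its Grothendieck-Witt spectrum with respect to $\sheafhom(-,\mc{N}[n])$ is $\GW^{[n]}(Y,\mc{N})$.
The resolution property passes from $X$ to $\P$, and it identifies $\T\sPerf(Y)$ with the derived category $\D(Y)$ of perfect complexes \cite{stacks}.
Only this identification is used; in \cite{rohrbach} it serves as the definition of the resolution property.

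The form functors below come from two standard sources \cite[section 1]{schlichting}.
A symmetric monoidal functor between categories of dualizable objects carries the duality with values in an invertible object to the duality with values in its image.
Tensoring with a non-degenerate $N$-valued symmetric form carries the $N'$-valued duality to the $(N \otimes N')$-valued one.
For instance, tensoring with $\OO(1)$ is an equivalence which changes $m$ into $m+2$.
It may therefore be assumed from now on that
\[
    m = -d, \qquad d \in \{r, r+1\}.
\]

Let $S = \Sym\mc{E}$.
The grading of an $S$-module $M$ is called the \emph{weight}, to distinguish it from the cohomological degree, and $M_i$ is the part of weight $i$.
For a vector bundle or a complex $V$ on $X$, put $V\gen{i} = V \otimes_{\OO_X} S(-i)$, so that $(V\gen{i})_j = V \otimes S_{j-i}$.

\begin{definition}
Let $\B$ be the dg category of bounded complexes of graded $S$-modules whose terms are isomorphic to sums $\bigoplus_{i=0}^d V_i\gen{i}$, with $V_i$ vector bundles on $X$.
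Its morphisms are $S$-linear and preserve weights, its weak equivalences are the quasi-isomorphisms, and its duality is
\[
    M^{\sharp} = \sheafhom_S(M, \mc{L}[n]\gen{d})
\]
with the canonical double dual identification.
For $M \in \B$, let $\gr_i M \in \sPerf(X)$ be the part of weight $i$ of $M \otimes_S \OO_X = M/S_{>0}M$, and let $qM \in \sPerf(\P)$ be the associated complex of sheaves.
Thus $q(V\gen{i}) = \pi^*V(-i)$.
\end{definition}

Over an affine open of $X$, an acyclic object of $\B$ is a bounded acyclic complex of projective graded modules, hence contractible.
So $\sharp$, $\gr_i$ and $q$ preserve quasi-isomorphisms.
Writing also $V^{\sharp} = \sheafhom(V,\mc{L}[n])$ on $X$, one has
\begin{equation} \label{eq:reflection}
    (V\gen{i})^{\sharp} \cong V^{\sharp}\gen{d-i}, \qquad \gr_i(M^{\sharp}) \cong (\gr_{d-i}M)^{\sharp}.
\end{equation}
Sheafification and base change of graded modules along $\OO_X \to S \to \OO_X$ are symmetric monoidal.
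Hence $q$ is a form functor for the $\pi^*\mc{L}(m)[n]$-valued duality on $\P$.
For the same reason, if $d$ is even, then $V \mapsto V\gen{d/2}$ and $\gr_{d/2}$ are form functors, and their composite is isomorphic to the identity form functor of $\sPerf(X)$.

For an interval $I \subset [0,d]$, let $\B_I \subset \B$ be the full subcategory of those $M$ for which $\gr_i M$ is acyclic for all $i \notin I$.
Then $\T\B_I$ is a thick subcategory of $\T\B$, and $\B_I^{\sharp} \subset \B_{d-I}$ by (\ref{eq:reflection}).

\begin{lemma} \label{lemma:generators}
Let $V \in \sPerf(X)$, $M \in \B$ and $0 \leq i \leq d$.
\begin{enumerate}
    \item There is a natural bijection $\Hom_{\T\B}(V\gen{i},M) \cong \Hom_{\D(X)}(V,M_i)$.
    In particular, $V \mapsto V\gen{i}$ is fully faithful on $\D(X)$, and $\Hom_{\T\B}(V\gen{i},V'\gen{j}) = 0$ for $i<j$.
    \item The category $\T\B_I$ is generated by the objects $V\gen{i}$ with $i \in I$.
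\end{enumerate}
\end{lemma}

\begin{proof}
The functors $V \mapsto V\gen{i}$ and $M \mapsto M_i$ are adjoint on complexes.
Both preserve quasi-isomorphisms, so the unit and counit descend to the localizations.
This proves (i), as $S_0 = \OO_X$ and $S_{<0} = 0$.
For (ii), filter $M$ by the $S$-submodules generated in weights $\leq i$.
This is a finite, termwise split filtration by subcomplexes, with subquotients $(\gr_i M)\gen{i}$.
\end{proof}

\begin{remark} \label{remark:verdier}
Let $\mc{C}$ be a thick subcategory of a triangulated category $\T$, and let $A$ be an object with $\Hom_{\T}(A,\mc{C}) = 0$.
Then $\Hom_{\T}(A,M) = \Hom_{\T/\mc{C}}(A,M)$ for every $M$.
Indeed, the right side is the colimit of $\Hom_{\T}(A,M')$ over the maps $M \to M'$ with cone in $\mc{C}$, and $\Hom_{\T}(A,-)$ inverts these maps.
\end{remark}

\subsection{The Koszul complex as the only relation}
    \label{sec:koszul}

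This section shows that $q$ induces an equivalence for $d = r$, and a quotient by the multiples of the Koszul complex for $d = r+1$.
The geometric input is classical; see \cite[section 2.1]{ega} for (i) and \cite[theorem 3.3]{khan} for (ii) in this generality.

\begin{theorem} \label{theorem:classical}
The projection $\pi$ has the following properties.
\begin{enumerate}
    \item The canonical map $S_k \to R\pi_*\OO(k)$ is an isomorphism for $k \geq -r$.
    \item The objects $\pi^*V(-i)$, with $V \in \D(X)$ and $i$ in any fixed set of $r+1$ consecutive integers, generate $\D(\P)$.
\end{enumerate}
\end{theorem}

\begin{lemma} \label{lemma:window}
Let $J = [d-r,d]$. Then $q: \T\B_J \to \D(\P)$ is an equivalence.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:generators}(i), the adjunction between $\pi^*$ and $R\pi_*$, and the projection formula, the map induced by $q$ on morphisms $V\gen{i} \to V'\gen{j}$ is the canonical map
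\[
    \Hom_{\D(X)}(V, V' \otimes S_{i-j}) \to \Hom_{\D(X)}(V, V' \otimes R\pi_*\OO(i-j)).
\]
For $i,j \in J$ one has $i-j \geq -r$, so this map is bijective.
These objects are stable under shifts and generate $\T\B_J$, so $q$ is fully faithful on $\T\B_J$ by the five lemma.
It is essentially surjective by theorem \ref{theorem:classical}(ii).
\end{proof}

For the rest of this section, let $d = r+1$.
Then $\B$ contains the Koszul complex
\[
    \Kos = \bigl(\, \Lambda^{r+1}\mc{E}\gen{r+1} \to \dots \to \Lambda^1\mc{E}\gen{1} \to S \,\bigr),
\]
with $S$ in degree $0$.
It resolves $S/S_{>0}$, so its part of weight $0$ is $\OO_X$, its parts of positive weight are acyclic, and $q(\Kos)$ is acyclic.
It is also a graded-commutative dg algebra over $S$.
Multiplication followed by projection to the leftmost term is therefore a symmetric form
\[
    \Kos \otimes_S \Kos \to \det\mc{E}[r+1]\gen{r+1}.
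\]
Its adjoint is an isomorphism of complexes, since the pairings $\Lambda^i\mc{E} \otimes \Lambda^{r+1-i}\mc{E} \to \det\mc{E}$ are perfect.
Give $\sPerf(X)$ the $\mc{L}'[n-r-1]$-valued duality.
Tensoring with this form defines a form functor
\[
    \kappa: \sPerf(X) \to \B, \qquad V \mapsto \Kos \otimes_{\OO_X} V.
\]
Modulo $S_{>0}$, the dg algebra $\Kos$ is the exterior algebra of $\mc{E}$ with zero differential.
Hence
\begin{equation} \label{eq:grkoszul}
    \gr_i \kappa(V) = \Lambda^i\mc{E}[i] \otimes V,
\end{equation}
and for odd $r$ the form functor $\gr_s \kappa$ is the tensor product with the form defining $\nu$.

A sequence $\mc{A}' \to \mc{A} \to \mc{A}''$ is called \emph{quasi-exact} if it identifies $\T\mc{A}'$ with a thick subcategory of $\T\mc{A}$, and $\T\mc{A}''$ with the Verdier quotient.

\begin{proposition} \label{prop:presentation}
For $d = r+1$, the sequence
\[
    \sPerf(X) \xrightarrow{\ \kappa\ } \B \xrightarrow{\ q\ } \sPerf(\P)
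\]
is quasi-exact.
\end{proposition}

\begin{proof}
Here $J = [1,r+1]$.
Since $\kappa V'$ is acyclic in positive weights, lemma \ref{lemma:generators} gives
\begin{equation} \label{eq:orthogonal}
    \Hom_{\T\B}(M,\kappa V') = 0 \qquad \text{for all } M \in \B_J.
\end{equation}
The inclusion $S \subset \Kos$ gives an exact triangle
\begin{equation} \label{eq:triangle}
    V\gen{0} \to \kappa V \to (\Kos/S) \otimes V \to V\gen{0}[1]
\end{equation}
whose third term lies in $\B_J$.
It follows that
\[
    \Hom_{\T\B}(\kappa V,\kappa V') \cong \Hom_{\T\B}(V\gen{0},\kappa V') \cong \Hom_{\D(X)}(V,V'),
\]
and this bijection sends $\kappa f$ to $f$.
So $\kappa$ is fully faithful on $\D(X)$.
Its essential image $\mc{C}$ is thick, because $\D(X)$ is idempotent complete.

As $q$ kills $\mc{C}$, the equivalence of lemma \ref{lemma:window} factors as
\[
    \T\B_J \to \T\B/\mc{C} \to \D(\P).
\]
The first functor is fully faithful by (\ref{eq:orthogonal}) and remark \ref{remark:verdier}.
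Its essential image contains the $V\gen{i}$ with $i \geq 1$, and also the $V\gen{0}$ by (\ref{eq:triangle}).
It is therefore an equivalence, and so is the second functor.
\end{proof}

\subsection{Localization, additivity and the Bott sequence}
    \label{sec:additivity}

This section recalls the general theorems that are needed and uses them to compute $\GW(\B)$.
All dg categories are pretriangulated, $\Z[1/2]$-linear and equipped with weak equivalences, which all functors preserve.
Write $F: \GW \to \K$ for the forgetful map to connective K-theory and $H: \K \to \GW$ for the hyperbolic map.
Both are natural for form functors, and the Witt group is the cokernel of $H$ on $\pi_0$.
The cup products of \cite[section 5]{schlichting} are natural, associative and unital, and the cup product with the class of a form is the map induced by tensoring with that form.

\begin{theorem}[Schlichting] \label{theorem:schlichting}
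Grothendieck-Witt spectra have the following properties.
\begin{enumerate}
    \item \textup{(Invariance, \cite[theorem 6.5]{schlichting}.)}
    A form functor which induces an equivalence of triangulated categories induces an equivalence on $\GW$.
    \item \textup{(Localization, \cite[theorem 6.6]{schlichting}.)}
    A quasi-exact sequence of form functors induces a homotopy fibration on $\GW$.
    \item \textup{(Additivity, \cite[proposition 6.8]{schlichting}.)}
    Let $\mc{U}$ have a duality $\sharp$, and let $f: \mc{A} \to \mc{U}$ be a dg functor which is fully faithful on $\T\mc{A}$.
    Suppose that $\Hom_{\T\mc{U}}(fA,(fA')^{\sharp}) = 0$ for all $A,A'$, and that the objects $fA$ and their duals generate $\T\mc{U}$.
    Then $Hf: \K(\mc{A}) \to \GW(\mc{U})$ is an equivalence.
    \item \textup{(Bott sequence, \cite[theorem 6.1]{schlichting}.)}
    There is an element $\eta \in \GW^{[-1]}_{-1}(\Z[1/2])$ such that, for each line bundle $\mc{N}$ on $X$ and each $k \in \Z$, the triangle
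    \[
        \GW^{[k]}(X,\mc{N}) \xrightarrow{F} \K(X) \xrightarrow{H} \GW^{[k+1]}(X,\mc{N}) \xrightarrow{\eta\cup} \Sigma\GW^{[k]}(X,\mc{N})
    \]
    is exact.
\end{enumerate}
\end{theorem}

Additivity is usually phrased for a subcategory of $\mc{U}$.
To obtain (iii), take the essential image of $f$, which has the same K-theory as $\mc{A}$.

Put $Z = \GW^{[n]}(X,\mc{L})$ if $d$ is even, and $Z = 0$ if $d$ is odd.
In the second case, all maps to or from $Z$ are understood to be zero.

\begin{proposition} \label{prop:additivity}
The map
\[
    \gamma: \GW(\B) \to \Bigl(\bigoplus_{0 \leq i < d/2} \K(X)\Bigr) \oplus Z
\]
with components $\gr_i \circ F$ and $\gr_{d/2}$ is an equivalence.
\end{proposition}

\begin{proof}
Write $f_i(V) = V\gen{i}$, and let $\Phi$ be the map in the other direction with components $Hf_i$ and $f_{d/2}$.
The map $Hf_i$ is induced by the form functor $(V,V') \mapsto V\gen{i} \oplus (V'\gen{i})^{\sharp}$ on the hyperbolic category.
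The second summand is generated in weight $d-i > d/2$, so it is killed by $\gr_j$ for all $j \leq d/2$.
Moreover, $\gr_j f_i$ is the identity for $j=i$ and zero otherwise.
Hence $\gamma\Phi$ is the identity, and it is enough to prove that $\Phi$ is an equivalence.

Put $\B^k = \B_{[k,d-k]}$, which is stable under the duality.
For $0 \leq k < d/2$, let $\mc{U}$ be $\B^k$ with the maps whose cone lies in $\B^{k+1}$ as weak equivalences.
Then $\B^{k+1} \to \B^k \to \mc{U}$ is quasi-exact.
By lemma \ref{lemma:generators}, there are no nonzero morphisms from $V\gen{k}$ to $\T\B^{k+1}$, so morphisms out of $V\gen{k}$ are the same in $\T\mc{U}$ as in $\T\B$, by remark \ref{remark:verdier}.
Since $k < d-k$, lemma \ref{lemma:generators} and (\ref{eq:reflection}) now show that additivity applies to $f_k: \sPerf(X) \to \mc{U}$.
Thus $Hf_k$ splits the localization sequence and gives an equivalence
\[
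    \K(X) \oplus \GW(\B^{k+1}) \xrightarrow{\ \sim\ } \GW(\B^k).
\]
Start from $\B^0 = \B$ and iterate up to $k = \lceil d/2 \rceil$.
For this $k$, the category $\T\B^k$ is zero if $d$ is odd, and is equivalent to $\D(X)$ by $f_{d/2}$ if $d$ is even.
So $\GW(\B^k) \simeq Z$ by invariance.
\end{proof}

\subsection{The spectrum of a projective bundle as a cofiber}
    \label{sec:proofs}

It remains to combine the presentation of section \ref{sec:koszul} with the computation of $\GW(\B)$.

\begin{proof}[Proof of theorem \ref{main:equal}]
Here $d = r$, so $\B_J = \B$.
By lemma \ref{lemma:window} and invariance, $\GW^{[n]}(\P,\pi^*\mc{L}(m)) \simeq \GW(\B)$.
There are $s$ integers $i$ with $0 \leq i < r/2$, so proposition \ref{prop:additivity} gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{main:different}]
Here $d = r+1$.
Put $t = \lfloor r/2 \rfloor$ and $R = \GW^{[n-r-1]}(X,\mc{L}')$, and let $\lambda_i: \K(X) \to \K(X)$ be induced by tensoring with $\Lambda^i\mc{E}[i]$.
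By proposition \ref{prop:presentation} and localization, $\GW^{[n]}(\P,\pi^*\mc{L}(m))$ is the cofiber of $\kappa: R \to \GW(\B)$.
By proposition \ref{prop:additivity} and (\ref{eq:grkoszul}), it is therefore the cofiber of
\begin{equation} \label{eq:column}
    \gamma\kappa = (F,\ \lambda_1F,\ \dots,\ \lambda_tF,\ \nu\cup): R \longrightarrow \K(X)^{\oplus(t+1)} \oplus Z.
\end{equation}
For $1 \leq i \leq t$, subtract $\lambda_i$ times the zeroth coordinate from the $i$-th.
This is an automorphism of the target, and it turns (\ref{eq:column}) into $(F,0,\dots,0,\nu\cup)$.
Hence
\begin{equation} \label{eq:answer}
    \GW^{[n]}(\P,\pi^*\mc{L}(m)) \simeq \K(X)^{\oplus t} \oplus C,
\end{equation}
where $C$ is the cofiber of $(F,\nu\cup): R \to \K(X) \oplus Z$.

If $r$ is even, then $t = s$ and $Z = 0$.
So $C$ is the cofiber of $F$, which is $\GW^{[n-r]}(X,\mc{L}')$ by the Bott sequence.
This proves (i), including the splitting.

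Let $r$ be odd, so that $t = s-1$ and $Z = \GW^{[n]}(X,\mc{L})$.
The spectrum $C$ is the homotopy pushout of $F$ and $-\nu\cup$.
Pushing out the Bott sequence gives a map of exact triangles
\[
    \begin{tikzcd}
        R \arrow[r, "F"] \arrow[d, swap, "-\nu\cup"]
            & \K(X) \arrow[r, "H"] \arrow[d]
                & {\GW^{[n-r]}(X,\mc{L}')} \arrow[r, "\eta\cup"] \arrow[d, equal]
                    & \Sigma R \arrow[d, "-\nu\cup"] \\
        Z \arrow[r]
            & C \arrow[r]
                & {\GW^{[n-r]}(X,\mc{L}')} \arrow[r, "\delta"]
                    & \Sigma Z.
    \end{tikzcd}
\]
By (\ref{eq:answer}), adding $\K(X)^{\oplus t}$ to the first two terms of the lower row yields the fibration in (ii).
It splits exactly when $\delta = 0$.

By naturality and associativity of cup products, $\delta$ is, up to sign, the cup product with $\eta\cup\nu$.
The Bott sequence also gives the exact sequence
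\[
    \K_0(X) \xrightarrow{H} \GW^{[r+1]}_0(X,\det\mc{E}) \xrightarrow{\eta\cup} \GW^{[r]}_{-1}(X,\det\mc{E}),
\]
so $\eta\cup\nu = 0$ if and only if $\nu' = 0$.
Thus $\nu' = 0$ implies $\delta = 0$ for all $n$ and $\mc{L}$.
Conversely, for $n = r$ and $\mc{L} = \det\mc{E}$, the map $\delta$ sends $1 \in \GW^{[0]}_0(X)$ to $\pm\eta\cup\nu$, so a splitting forces $\nu' = 0$.

Finally, suppose that $\mc{E}$ has a quotient bundle of odd rank (cf.\ \cite[proposition 8.1]{walter}).
As $\mc{E}$ has rank $2s$, the kernel $\mc{E}'$ has rank $2k-1$ with $1 \leq k \leq s$.
Extend a local basis of $\mc{E}'$ to one of $\mc{E}$.
The image of $\Lambda^k\mc{E}' \otimes \Lambda^{s-k}\mc{E} \to \Lambda^s\mc{E}$ is then spanned by the basis monomials with at least $k$ factors from $\mc{E}'$.
The wedge product pairs each monomial only with the complementary one, and exactly one of the two has at least $k$ such factors.
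So the image is a Lagrangian subbundle, and $\nu' = 0$.
\end{proof}

\begin{remark} \label{remark:exponent}
The exponent $s$ in theorem \ref{main:different}(i) cannot be replaced by $s-1$.
Otherwise the case $X = \Spec\mathbb{C}$, $r = n = 2$, $m = -3$ would give
\[
    \GW^{[2]}_0(\P^2,\OO(-3)) \cong \GW^{[0]}_0(\mathbb{C}) \cong \Z.
\]
But the image of this group in $\K_0(\P^2)$ contains the classes $FH[\OO] = [\OO]+[\OO(-3)]$ and $FH[\OO(-1)] = [\OO(-1)]+[\OO(-2)]$.
Both have rank $2$, while their Euler characteristics are $2$ and $0$, so they are linearly independent.
\end{remark}

\end{document}
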